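# The Power of Monotone Comparator Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2016 Robere, Pitassi, Rossman and Cook proved superpolynomial lower bounds for monotone comparator circuits computing functions in monotone P. Their method gives the same bounds for monotone formulas, which comparator circuits simulate. To our knowledge it has remained open whether the two models are polynomially equivalent. We show that they are not. We give an explicit function of $N$ variables that has monotone comparator circuits of size $O(N)$ and requires monotone formulas of size $N^{\Omega(\log N)}$. Thus $\mathsf{mNC}^1\subsetneq\mathsf{mCC}$. The main tool is a monotone replacement for the conditional gate in the universal comparator circuits of Cook, Filmus and Lê.

Other results include a polynomial separation of general comparator circuits from branching programs, and a construction showing that the $n^{3/2}$ lower bound method of Gál and Robere is essentially tight for Andreev's function.

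## 1 Introduction

A comparator circuit acts on an array of wires, each initially holding a constant, a variable or a negated variable. Each gate takes two wires and puts the AND of their values on one and the OR on the other. A formula can use an intermediate result once, and a general circuit can use it any number of times. A comparator circuit lies in between: it uses a result in one AND and in one OR, both with the same partner.

Polynomial size comparator circuits define the class $\mathsf{CC}$ of Mayr and Subramanian [MS92], whose complete problems include stable marriage and greedy matching. They are believed to be much stronger than formulas. A proof would separate $\mathsf{NC}^1$ from $\mathsf{P}$, and so the evidence comes from restricted settings. Cook, Filmus and Lê [CFL12] gave oracle separations.

The monotone setting, in which negated variables are forbidden, is the usual place to look for unconditional evidence. There we have

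$$\mathsf{mNC}^1\subseteq\mathsf{mCC}\subsetneq\mathsf{mP},$$

where the strict inclusion is due to Robere, Pitassi, Rossman and Cook [RPRC16]. We settle the question of whether the first inclusion is strict, a question which [CFL12] does not consider. The largest earlier gap known to us is nearly quadratic: majority has comparator circuits of size $O(n\log n)$ [AKS83] and needs formulas of size $\Omega(n^2)$ [Khr71].

### 1.1 Our results

We prove two unconditional separations. In both, the new ingredient is a small comparator circuit, and the lower bound comes from a classical argument.

#### 1.1.1 Separation from monotone formulas

Call a vertex of a directed graph a *collision* if at least two edges enter it. We consider the following monotone property of layered graphs: *the source reaches either the target or a collision.* With $N$ potential edges, this property has monotone comparator circuits of size $O(N)$. It requires monotone depth $\Omega(\log^2N)$, and hence monotone formulas of size $N^{\Omega(\log N)}$.

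The words "or a collision" are essential. Directed reachability itself requires monotone comparator circuits of size $n^{\Omega(\log n)}$ [RPRC16].

The construction is guided by the *flip-path property* of [CFL12]: changing one wire changes exactly one wire at every later time. The obstacle in computing reachability is that a vertex must report its status to all of its in-neighbours, so that one flip would have to become many. At a vertex which is not a collision, only one in-neighbour needs the report. We build a monotone switch that sends the flip to that neighbour.

#### 1.1.2 Separation from branching programs

General comparator circuits simulate branching programs with linear overhead. We show that they can be polynomially smaller. Andreev's function has comparator circuits of size $O(n^{3/2}/\log n)$, while its branching programs have size $\Omega(n^2/\log^2n)$. The circuit looks up a table entry by letting two flips cancel at that entry.

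#### 1.1.3 Other results

The monotone separation holds even for comparator circuits which read each variable once, and for a question about greedy matchings in a fixed graph of degree three. It also gives an explicit function whose monotone formula size is superpolynomial, although every submodular complexity measure assigns it a linear value.

### 1.2 Background

Karchmer and Wigderson [KW90] characterized monotone depth by a communication game, and used it to show that connectivity needs depth $\Omega(\log^2n)$. Grigni and Sipser [GS95] then isolated a simpler game, the *fork game*, and separated monotone logarithmic space from logarithmic depth. Raz and McKenzie [RM99] went on to separate all levels of the monotone $\mathsf{NC}$ hierarchy.

Comparator circuits entered this picture with [RPRC16], through Razborov's rank method [Raz90]. The rank measure is submodular, and a comparator gate cannot increase the total value of a submodular measure over all wires. Robere and Zuiddam [RZ21] later proved that submodular measures characterize amortized comparator circuit size. Consequently, a separation from formulas cannot come from the rank method. It needs a function that is hard for some other reason. We show that the hardness of the symmetric fork game is such a reason.

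Without monotonicity, the best known lower bound for comparator circuits is $\Omega((n/\log n)^{3/2})$, due to Gál and Robere [GR20]. Cavalar and Lu [CL22] obtained average-case bounds with the same exponent for a variant of Andreev's function. Branching programs have nearly quadratic lower bounds [Nec66]. Our second result shows that the difference between these exponents reflects a real difference between the models.

#### Paper organization

Section 2 fixes the definitions and recalls two tools from [CFL12]. Section 3 constructs monotone switches. Section 4 proves the separation from monotone formulas, and Section 5 the separation from branching programs. Section 6 lists open problems. Appendix A contains a full proof of the fork lower bound in the form we need.

## 2 Preliminaries

### 2.1 Notation

We write $[w]=\{1,\dots,w\}$, and logarithms are to base 2. The function $\mathrm{Th}_2(z_1,\dots,z_k)$ equals 1 if at least two of its arguments equal 1.

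### 2.2 Comparator circuits

A *comparator circuit* consists of a set of wires, a sequence of gates, and a designated output wire. Each wire is labelled by a constant or a literal, which gives its initial value. The gate $(P\to Q)$ replaces the values $a,c$ on wires $P,Q$ by $a\wedge c$ and $a\vee c$, respectively. It therefore moves a 1 from $P$ to $Q$ when $Q$ holds 0, and otherwise changes nothing.

The *size* of a circuit is the number of wires plus the number of gates. A circuit is *monotone* if no label is a negated variable, and *read-once* if each variable labels at most one wire. The class $\mathsf{mCC}$ consists of the function families with polynomial size monotone comparator circuits.

The next two lemmas are from [CFL12].

**Lemma 1 (flip-path).** *If the initial value of one wire is flipped, then after each gate exactly one wire has a flipped value.*

*Proof.* Gates are monotone and preserve the number of ones. So raising one input of a gate raises exactly one of its outputs. ∎

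**Lemma 2 (conditional gate).** *Let two further wires $E,E'$ hold $b,\neg b$. The sequence*

$$(E\to P),\quad(E\to Q),\quad(P\to E'),\quad(E\to P)$$

*acts on $P,Q$ as $(P\to Q)$ if $b=1$, and as the identity if $b=0$.*

*Proof.* If $b=0$, then $E$ holds 0 and $E'$ holds 1, so none of the gates changes anything. If $b=1$, the values on $(E,P,Q,E')$ evolve as

$$(1,a,c,0)\mapsto(a,1,c,0)\mapsto(a\wedge c,1,a\vee c,0)\mapsto(a\wedge c,0,a\vee c,1)\mapsto(0,a\wedge c,a\vee c,1).\qquad ∎$$

We call this sequence a *conditional gate controlled by $b$*. Each conditional gate uses up its own pair of wires $E,E'$.

### 2.3 Formulas and communication

Monotone circuits and formulas use AND and OR gates of fan-in two. The class $\mathsf{mNC}^1$ consists of the function families with polynomial size monotone formulas. A formula is a special case of a comparator circuit, with one wire for each leaf, so $\mathsf{mNC}^1\subseteq\mathsf{mCC}$.

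We use two standard facts.

* **Balancing** [Spi71, Weg83]. A monotone formula of size $L$ is equivalent to one of depth $O(\log L)$.
* **Depth and communication** [KW90]. Suppose that $f$ has a monotone circuit of depth $D$. Then there is a deterministic protocol of depth at most $D$ in which Alice, holding $p\in f^{-1}(1)$, and Bob, holding $q\in f^{-1}(0)$, find a variable that is 1 in $p$ and 0 in $q$. This variable is determined by the leaf that the protocol reaches.

## 3 Monotone switches

Suppose that a bit $r$ is available on a single wire, and that we want all of the values $z_1\wedge r,\dots,z_k\wedge r$. In general this is impossible.

**Proposition 3.** *Fix $z\in\{0,1\}^k$ with at least two ones. No comparator circuit which receives $r$ on only one wire can output $z_1\wedge r,\dots,z_k\wedge r$ for both values of $r$.*

*Proof.* Flipping $r$ would flip two outputs, contrary to Lemma 1. ∎

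If $z$ contains a single 1, the obstruction disappears, and the task is to route $r$ to the selected output. Conditional gates can do this, but they need the negations $\neg z_j$. The next lemma does it without negations.

**Lemma 4 (switch).** *Let the wires $R,Z_1,\dots,Z_k$ hold $r,z_1,\dots,z_k$, and apply*

$$(Z_1\to R),\ (Z_2\to R),\ \dots,\ (Z_k\to R).$$

*If $r=1$, or if at most one $z_j$ equals 1, then afterwards each $Z_j$ holds $z_j\wedge r$.*

*Proof.* Just before the $j$th gate, $R$ holds $r\vee z_1\vee\dots\vee z_{j-1}$. So $Z_j$ ends with

$$z_j\wedge(r\vee z_1\vee\dots\vee z_{j-1}).$$

If $r=1$, this equals $z_j$. If at most one selector is 1, then $z_j\wedge z_i=0$ for all $i<j$, and the expression equals $z_j\wedge r$. ∎

Here is the case $z=(0,1,0)$. The flip-path of $r$ runs along $R$ until it meets the selected wire, and then leaves on that wire.

| | initially | after gate 1 | after gate 2 | after gate 3 |
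|---|---|---|---|---|
| $R$ | $r$ | $r$ | 1 | 1 |
| $Z_1$ | 0 | 0 | 0 | 0 |
| $Z_2$ | 1 | 1 | $r$ | $r$ |
| $Z_3$ | 0 | 0 | 0 | 0 |

With a second copy of the selectors, we can force the hypothesis of Lemma 4 to hold.

**Corollary 5.** *Let $R$ hold $g$, and let both $Z_j$ and $Z'_j$ hold $z_j$ for each $j\in[k]$. There is a sequence of $3k-2$ gates after which, on all inputs, each $Z_j$ holds*

$$z_j\wedge\bigl(g\vee\mathrm{Th}_2(z_1,\dots,z_k)\bigr).$$

*Proof.* First apply $(Z'_j\to Z'_1)$ for $j=2,\dots,k$. This preserves the number of ones, and puts a 1 on $Z'_1$ if there is one. So some wire among $Z'_2,\dots,Z'_k$ now holds a 1 exactly when $\mathrm{Th}_2(z)=1$.

Next apply $(Z'_j\to R)$ for $j=2,\dots,k$. Now $R$ holds $r=g\vee\mathrm{Th}_2(z)$. Either $r=1$ or at most one $z_j$ equals 1, so Lemma 4 applies. ∎

## 4 Separation from monotone formulas

Let $w=4^h$ with $h\ge5$. Consider the layers

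$$V_0=\{s\},\quad V_1,\dots,V_w,\quad V_{w+1}=\{t\},$$

where $V_1,\dots,V_w$ are disjoint copies of $[w]$. There is a variable $z_{uv}$ for every $u\in V_i$ and $v\in V_{i+1}$, where $0\le i\le w$. The number of variables is

$$N=w^3-w^2+2w.$$

We identify an assignment with the directed graph whose edges are the pairs $uv$ with $z_{uv}=1$.

**Definition 6.** The *reach-or-collide* function $\mathrm{RC}_w$ equals 1 on a graph if there is a path from $s$ to $t$ or to a vertex of in-degree at least two.

Adding edges cannot destroy this property, so the function is monotone.

**Theorem 7.**

1. *$\mathrm{RC}_w$ has a monotone comparator circuit with at most $3N+1$ wires and $4N$ gates.*
2. *Every monotone circuit for $\mathrm{RC}_w$ has depth at least $2h(h-4)=(\tfrac1{18}-o(1))\log^2N$. Every monotone formula for it has size $N^{\Omega(\log N)}$.*

*In particular, $\mathsf{mNC}^1\subsetneq\mathsf{mCC}$.*

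Item 2 is tight up to the constants, since repeated squaring computes $\mathrm{RC}_w$ in monotone depth $O(\log^2N)$.

### 4.1 Proof of item 1 of Theorem 7

For a vertex $v$, let $r_v=1$ if $v$ reaches $t$ or a collision, where paths of length zero are allowed. Let $c_v$ be $\mathrm{Th}_2$ of the variables of the edges entering $v$, with $c_s=0$. Put

$$g_t=1,\qquad g_u=\bigvee_{v\in V_{i+1}}(z_{uv}\wedge r_v)\quad\text{for }u\in V_i,\ i\le w.$$

Then $r_v=g_v\vee c_v$ for every $v$, and $\mathrm{RC}_w=r_s=g_s$.

The circuit has two wires $Z_{uv},Z'_{uv}$ for each variable, both labelled $z_{uv}$. It also has a wire $R_v$ for each vertex. The wire $R_t$ is labelled 1, and all other wires $R_v$ are labelled 0.

Process the layers in the order $i=w+1,w,\dots,1$. For each $v\in V_i$, perform two steps.

* **Switch.** Apply Corollary 5 to $R_v$ and the wires $Z_{uv},Z'_{uv}$ with $u\in V_{i-1}$.
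* **Collect.** Apply $(Z_{uv}\to R_u)$ for each $u\in V_{i-1}$.

The output wire is $R_s$.

We claim that once all layers after $V_i$ have been processed, $R_v$ holds $g_v$ for every $v\in V_i$. This is true for $i=w+1$. Suppose it is true for some $i\ge1$, and let $v\in V_i$.

The wires $Z_{uv}$ and $Z'_{uv}$ are untouched until $v$ is processed. By Corollary 5, the switch step leaves

$$z_{uv}\wedge(g_v\vee c_v)=z_{uv}\wedge r_v$$

on $Z_{uv}$. The collect step ORs this value into $R_u$. Each $R_u$ with $u\in V_{i-1}$ starts at 0 and has been touched only by these collect steps. So it holds $g_u$ once layer $i$ has been processed. This proves the claim, and its case $i=0$ shows that the output is $\mathrm{RC}_w$.

There are $2N+w^2+2\le3N+1$ wires. A vertex with $k$ potential incoming edges accounts for $4k-2$ gates, so there are at most $4N$ gates. ∎

### 4.2 Proof of item 2 of Theorem 7

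We use the symmetric form of the fork game of Grigni and Sipser [GS95].

**Definition 8.** In the *symmetric fork game* of length $\ell$, Alice holds $x\in[w]^\ell$ and Bob holds $y\in[w]^\ell$. A position $i\in[\ell]$ *agrees* if $x_i=y_i$. By convention, position 0 agrees and position $\ell+1$ does not. The players must output an index $i\in\{0,\dots,\ell\}$ such that exactly one of the positions $i,i+1$ agrees.

**Proposition 9.** *For $\ell=w=4^h$ with $h\ge5$, every deterministic protocol for the symmetric fork game has depth at least $2h(h-4)$.*

See Appendix A for the proof.

For $x\in[w]^w$, let $P_x$ be the graph consisting of the single path $s,x_1,\dots,x_w,t$, where $x_i$ is taken in $V_i$. Clearly $\mathrm{RC}_w(P_x)=1$.

For $y\in[w]^w$, let $Q_y=\{s,y_1,\dots,y_w\}$. Let $G_y$ contain every potential edge except those with exactly one endpoint in $Q_y$. No edge of $G_y$ leaves $Q_y$, so $s$ reaches only vertices of $Q_y$. No edge enters $Q_y$ from outside, and $Q_y$ has at most one vertex in each layer, so it contains no collision. Since $t\notin Q_y$, we have $\mathrm{RC}_w(G_y)=0$.

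**Lemma 10.** *Let $f$ be a monotone function with $f(P_x)=1$ and $f(G_y)=0$ for all $x,y$. Then $f$ requires monotone depth at least $2h(h-4)$.*

*Proof.* A monotone circuit of depth $D$ gives a protocol of depth at most $D$ that finds an edge of $P_x$ which is missing from $G_y$. Suppose this edge joins layers $i$ and $i+1$. Exactly one of its endpoints lies in $Q_y$.

The vertex of $P_x$ in layer $j$ lies in $Q_y$ exactly when position $j$ agrees. This includes the cases $j=0$ and $j=w+1$. So $i$ is a valid answer in the symmetric fork game, and Proposition 9 applies. ∎

Taking $f=\mathrm{RC}_w$ gives the depth bound, since $\log N=6h-o(1)$. The formula size bound follows by balancing. ∎

### 4.3 Consequences

The second copies of the variables were needed only to compute $\mathrm{RC}_w$ on all inputs. The separation does not depend on them.

**Corollary 11.** *There is a read-once monotone comparator circuit with $N$ variables and $2N$ gates whose output requires monotone formulas of size $N^{\Omega(\log N)}$.*

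*Proof.* In the circuit of Section 4.1, delete the wires $Z'_{uv}$ and the gates touching them. This leaves two gates per variable, and has the same effect as labelling those wires 0.

By monotonicity the output can only decrease, so it is still 0 on every $G_y$. On $P_x$ there are no collisions, so the deleted gates never changed any $R_v$, and the output is still 1. Now apply Lemma 10 and balancing. ∎

In the *greedy matching* of an ordered bipartite graph, the bottom nodes are considered in order, and each takes its first available top neighbour. The reduction of [CFL12, Proposition 1 and Section 5.1] turns a comparator circuit into such a graph, of polynomial size and degree at most three. Each input bit specifies whether one bottom node of degree one is present. A designated top node is matched exactly when the circuit outputs 1. Applying this reduction to Corollary 11 gives the following.

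**Corollary 12.** *There is an ordered bipartite graph of degree at most three and size polynomial in $N$, with $N$ optional bottom nodes and a designated top node, that has the following property. Whether the greedy matching covers the designated node is a monotone function of the set of optional nodes present, and this function requires monotone formulas of size $N^{\Omega(\log N)}$.*

Finally, a *submodular complexity measure* [Raz92] is a nonnegative function $\mu$ on monotone Boolean functions which is at most 1 on variables and constants, and satisfies

$$\mu(f\wedge g)+\mu(f\vee g)\le\mu(f)+\mu(g).$$

**Corollary 13.** *Every submodular complexity measure satisfies $\mu(\mathrm{RC}_w)\le3N+1$.*

*Proof.* We argue as in [RPRC16]. The sum of $\mu$ over the wires of the circuit of Theorem 7 starts at no more than $3N+1$, and no gate increases it. ∎

## 5 Separation from branching programs

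We now allow negated variables. Branching programs are deterministic, and their size is the number of nodes.

A branching program of size $S$ can be simulated by a comparator circuit of size $O(S)$, by the following familiar construction. Use one wire per node, with a single 1 on the start node. For each query node in topological order, apply a conditional gate towards its 1-successor, controlled by the queried variable. Follow it by an ordinary gate towards the 0-successor. The 1 then follows the computation path. We show that there is no simulation with linear overhead in the other direction.

Let $k$ be even, and put $n=2^k$ and $m=\lfloor n/k\rfloor$. *Andreev's function* $A_n$ [And87] takes a table $T\in\{0,1\}^n$ and a $k\times m$ Boolean matrix $X$. It outputs $T[a]$, where $a\in\{0,1\}^k$ lists the parities of the rows of $X$.

**Theorem 14.**

1. *$A_n$ has comparator circuits of size $O(n^{3/2}/\log n)$.*
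2. *$A_n$ requires branching programs of size $\Omega(n^2/\log^2n)$, and comparator circuits of size $\Omega((n/\log n)^{3/2})$.*

### 5.1 Proof of item 1 of Theorem 14

The main step is a table lookup that consults its address only $O(\sqrt n)$ times. Splitting the address into two halves is a classical device, going back to Lupanov's work on rectifier networks [Lup56].

**Lemma 15.** *The function $(T,a)\mapsto T[a]$ has a comparator circuit of size $O(n)$ in which the address bits are used only to control fewer than $2\sqrt n$ conditional gates.*

*Proof.* Write $a=(b,c)$ with $b,c\in\{0,1\}^{k/2}$. Use $\sqrt n$ *row wires* and $\sqrt n$ *column wires*, each family indexed by $\{0,1\}^{k/2}$.

Label row $0\cdots0$ with 1, and all other rows with 0. For $j=1,\dots,k/2$, and for each prefix $\pi\in\{0,1\}^{j-1}$, apply a conditional gate controlled by $b_j$ from row $\pi00\cdots0$ to row $\pi10\cdots0$. After stage $j$, the single 1 is on row $b_1\cdots b_j0\cdots0$. So after $\sqrt n-1$ conditional gates it is on row $b$.

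Treat the columns in the same way, using $c$, with the constants complemented and the gates reversed. This leaves 0 on column $c$ and 1 on every other column.

Now, for each pair $(i,j)$, apply a conditional gate controlled by $T[i,j]$ from row $i$ to column $j$. Such a gate changes something only if its row holds 1, its column holds 0, and its control is 1. Only the gate at $(b,c)$ can be the first to do so, and if it does, all rows hold 0 afterwards. Hence all columns end with 1 exactly when $T[b,c]=1$. A further $\sqrt n-1$ gates compute the AND of the columns. ∎

In terms of Lemma 1, compare this computation with the one in which all rows hold 0 and all columns hold 1. The two halves of the address create two flips of opposite sign. Their paths meet at the entry $(b,c)$, and they cancel if that entry is 1.

It remains to supply each address control together with its negation. Take three wires $E,O,F$ labelled $1,0,0$. For each variable in the relevant row of $X$, apply the conditional gates

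$$(E\to F),\quad(O\to E),\quad(F\to O),$$

all controlled by that variable. If the variable is 1, these exchange the values on $E$ and $O$ and return $F$ to 0. Otherwise they do nothing. At the end $O$ holds the parity of the row, and $E$ holds its negation.

Each address control therefore costs $O(m)$, and the total size is $O(n+m\sqrt n)=O(n^{3/2}/\log n)$. ∎

### 5.2 Proof of item 2 of Theorem 14

Both bounds are applications of known counting arguments. Fix a column of $X$, and set all other columns to zero. As $T$ varies, $A_n$ restricts to each of the $2^n$ functions of the $k$ variables in that column.

For branching programs we follow Nechiporuk [Nec66]. If $S$ nodes query the column, then each restriction has a program with at most $S$ query nodes. Hence

$$(S+2)\bigl(k(S+2)^2\bigr)^S\ge2^n,$$

which gives $S=\Omega(n/\log n)$.

For comparator circuits we use the following fact from Gál and Robere [GR20]. If a comparator circuit computes a nonconstant function, and $H$ of its wires are labelled by literals, then it is equivalent to a circuit with $H$ wires and at most $\binom H2$ gates. So if the literals of the column label $H$ wires, then

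$$2+H(2k)^H(H^2+1)^{H^2}\ge2^n,$$

which gives $H=\Omega(\sqrt{n/\log n})$.

Summing over the $m$ columns proves both bounds. ∎

## 6 Conclusion

Monotone comparator circuits are superpolynomially stronger than monotone formulas. Together with [RPRC16], this places them strictly between the two standard models:

$$\mathsf{mNC}^1\subsetneq\mathsf{mCC}\subsetneq\mathsf{mP}.$$

Our separation is quasipolynomial, and the function $\mathrm{RC}_w$ cannot give more. We have not shown that $\mathsf{mCC}\not\subseteq\mathsf{mNC}$, which would be the full monotone analogue of the conjecture that $\mathsf{CC}\not\subseteq\mathsf{NC}$. Such a result would require a depth lower bound that no submodular measure can supply.

We also do not know whether undirected connectivity is in $\mathsf{mCC}$. Our switch handles the instances $G_y$ because the component of the source has only one vertex in each layer. It does not handle wide components.

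For general comparator circuits, Theorem 14 determines the complexity of Andreev's function to within a factor $O(\sqrt{\log n})$. A lower bound with exponent above $3/2$ must therefore use a different function.

## Appendix A. Proof of Proposition 9

The argument is that of Grigni and Sipser [GS95], in the presentation of Kushilevitz and Nisan [KN97]. We include it to verify that it applies when both kinds of transition, from agreement to disagreement and back, are valid answers.

A protocol is a binary tree whose leaves are labelled by answers. Let $D(\alpha,\ell)$ be the least depth of a protocol which is correct on all of $S\times S$, for some $S\subseteq[w]^\ell$ with $|S|\ge\alpha w^\ell$. This quantity is nondecreasing in $\alpha$.

**Lemma 16.** *If $\alpha>1/w$, then $D(\alpha,\ell)\ge1+D(\alpha/2,\ell)$.*

*Proof.* Take an optimal protocol and its set $S$. On an input $(x,x)$ the only valid answer is $\ell$. If the protocol were a single leaf, it would always answer $\ell$. This would force $x_\ell=y_\ell$ for all $x,y\in S$, and so $|S|\le w^{\ell-1}$, a contradiction.

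Therefore some player sends a first bit. That bit is constant on a subset $S'\subseteq S$ with $|S'|\ge|S|/2$, and the corresponding subtree is correct on $S'\times S'$. ∎

**Lemma 17.** *If $16/w\le\alpha\le1$, then $D(\alpha,2\ell)\ge D(\sqrt\alpha/2,\ell)$.*

*Proof.* Take an optimal protocol for length $2\ell$ and its set $S$. Put $W=w^\ell$ and $\beta=\sqrt{\alpha/2}$. For $u\in[w]^\ell$, let

$$S_u=\{v\in[w]^\ell:uv\in S\}.$$

*Case 1: $|S_u|\ge\beta W$ for some $u$.* Given $x,y\in S_u$, run the protocol on $(ux,uy)$. Positions $0,\dots,\ell$ all agree, so its answer $i$ is at least $\ell$. Then $i-\ell$ is a valid answer for $(x,y)$. Since $\beta\ge\sqrt\alpha/2$, this proves the lemma in this case.

*Case 2: $|S_u|<\beta W$ for all $u$.* Let $U=\{u:|S_u|\ge\alpha W/2\}$. Then

$$\alpha W^2\le|U|\,\beta W+\alpha W^2/2,$$

so $|U|\ge\beta W$.

Choose independent uniformly random sets $F_1,\dots,F_\ell\subseteq[w]$, each of size $w/2$. Put

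$$F=\prod_jF_j,\qquad F'=\prod_j([w]\setminus F_j).$$

One way to generate $F$ is to draw $w/2$ independent uniform strings, let $F_j$ contain their $j$th letters, and pad each $F_j$ randomly to size $w/2$. Since $F$ contains all the drawn strings, each $u\in U$ satisfies

$$\Pr[S_u\cap F=\emptyset]\le(1-\alpha/2)^{w/2}\le e^{-4}.$$

The same bound holds for $F'$, which has the same distribution as $F$. Hence we can fix the sets $F_j$ so that

$$U'=\{u\in U:S_u\text{ meets both }F\text{ and }F'\}$$

has size at least $(1-2e^{-4})\beta W\ge(\sqrt\alpha/2)W$.

For each $u\in U'$, choose $p(u)\in S_u\cap F$ and $q(u)\in S_u\cap F'$. Given $x,y\in U'$, run the protocol on $(x\,p(x),\,y\,q(y))$. Positions $\ell+1,\dots,2\ell+1$ all disagree. So the answer is at most $\ell$, and it is valid for $(x,y)$. ∎

*Proof of Proposition 9.* Let $\alpha_0=2^{-h}$. Applying Lemma 16 a total of $h-4$ times lowers the density from $\alpha_0$ to $2^{4-2h}=16/w$. Lemma 17 then raises it to $2^{1-h}\ge\alpha_0$, while halving the length. Thus

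$$D(\alpha_0,2\ell)\ge h-4+D(\alpha_0,\ell).$$

The length $w=2^{2h}$ can be halved $2h$ times, and so $D(1,w)\ge D(\alpha_0,w)\ge2h(h-4)$. ∎
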